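\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Massey inner products, formality, and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Massey product, homotopy inner product, formality, Poincar\'e duality}
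\subjclass[2020]{55S30 (primary), 57P10, 16E40 (secondary)}

\begin{document}
\begin{abstract}
We show that the Massey inner products of Poirier, Tradler and Wilson are invariant under all quasi-isomorphisms, over any commutative ring. On a formal unital $A_\infty$ algebra they are trivial for every homotopy inner product, formal or not. For the Poincar\'e duality of a closed oriented manifold, over a Dedekind domain, they are all trivial exactly when the cohomology is torsion-free. This settles the cases of $S^2$ and of lens spaces. Over a field of characteristic other than two, a nondegenerate inner product on a unital algebra is formal exactly when the algebra is.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Massey products \cite{Mas} owe much of their usefulness to two facts. They are preserved by quasi-isomorphisms \cite{May}, and so they obstruct formality \cite{DGMS}.

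Poirier, Tradler and Wilson \cite{PTW} constructed analogous operations for a triple $(A,M,I)$, consisting of an $A_\infty$ algebra, an $A_\infty$ module, and a homotopy inner product $I:M\to M^*$ in the sense of \cite{T}. These \emph{Massey inner products} are subsets of the ground ring $R$, called \emph{trivial} if they are empty or contain $0$. They are shown to be invariant when there are quasi-inverse morphisms in both directions, or when one has homotopy transfer data \cite[Corollary 4.12, Theorem 4.19]{PTW}. They are trivial when the whole triple is formal \cite[Corollary 4.14]{PTW}, and for the Poincar\'e duality of a closed manifold in characteristic zero \cite[Section 5.2]{PTW}. Whether they are trivial for $S^2$ and for lens spaces is left open in \cite[Remark 4.16]{PTW}.

In this paper we strengthen each of these results and answer both questions. We prove the following:
\begin{itemize}[label={-}]
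\item Over any ring, every quasi-isomorphism of triples preserves all Massey inner product sets. A weaker condition, in finitely many degrees, suffices for each set (Theorem \ref{THM:invariance}).
\item Over any ring, if $A$ is unital and formal, then the Massey inner products of \emph{every} inner product on $A$ are trivial (Theorem \ref{THM:formal}). This applies to $S^2$.
\item If $H(M)$ is projective of finite type and $I$ induces a perfect pairing, then all Massey inner products are trivial, provided $R$ is semihereditary. Among integral domains this condition on $R$ is necessary (Theorem \ref{THM:perfect}).
\item Over a Dedekind domain, a closed oriented manifold has a nontrivial Massey inner product if and only if its cohomology has torsion (Theorem \ref{THM:manifold}).
\item Over a field of characteristic $\neq2$, a perfect inner product on a unital algebra is determined up to equivalence by the pairing on cohomology. Hence it is formal if and only if the algebra is (Theorem \ref{THM:rigid}).
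\end{itemize}

Lens spaces illustrate the role of the ground ring. Over a field, including $\Z/p$ for $p$ prime, all Massey inner products of $L(p,q)$ are trivial. Over $\Z$, a suitable generator $y$ of $H^2$ gives
\[
\la y,\,p\cdot1,\,y\ra_I=\pm q+p\Z,
\]
and products of this kind determine the homotopy type (Corollary \ref{COR:lens}).

The closest result since \cite{PTW} is due to Tradler and Wilson, who prove quasi-isomorphism invariance of the $(1,1)$ cyclic Massey product for maps of commutative dgas \cite[Proposition 2.1]{TW}. Our invariance proof follows the same inductive plan, which goes back to May \cite{May}. For the remaining results we read a defining system as a pair of morphisms between twisted complexes \cite{BK,S}, and its value as the trace of their composite. The square root argument in Section \ref{SEC:rigid} is modelled on the classical one for hermitian forms \cite{QSS}, and the comparison with the Hochschild complex used there is standard \cite{G}. The exceptional behavior of $S^2$ in characteristic two was found by Menichi \cite{Men} and by Poirier and Tradler \cite{PT}. We do not classify perfect inner products in that characteristic.

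The paper is arranged as follows. Section \ref{SEC:invariance} fixes notation and proves invariance. Section \ref{SEC:formal} introduces the trace and treats formal algebras and modules. Section \ref{SEC:duality} concerns Poincar\'e duality, manifolds and lens spaces. Section \ref{SEC:rigid} concerns the formality of the inner product itself.

\section{Massey inner products under quasi-isomorphisms}\label{SEC:invariance}

\subsection{Background on $A_\infty$ inner products}
Let $R$ be a commutative unital ring, $A$ an $A_\infty$ algebra, and $M$ an $A_\infty$ module over $A$. Modules are two-sided, as in \cite{PTW}. We use the shifted degree $\|a\|=|a|-1$ and write $\mu$ for all structure maps of $A$ and $M$. These have degree $1$, and all signs follow the Koszul rule.

A \emph{word} is a tensor of elements of $A$ and $M$, called \emph{letters}, with at most one letter in $M$. The bar differential $D$ sums over the ways to replace a block of consecutive letters by $\mu$ of that block, and $D^2=0$. For a sum of words $X$, we write $\mu(X)$ for the one-letter part of $DX$. A morphism $\varphi:(A,M)\to(B,N)$ is an $A_\infty$ algebra map together with a degree $0$ module map over it. It acts on words and commutes with $D$. We write $\varphi_*$ for the induced maps on cohomology, and call $\varphi$ a \emph{quasi-isomorphism} if both are bijective.

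Put
\[
Z(A,M)=\bigoplus_{r,s\geq0}A^{\ot r}\ot M\ot A^{\ot s}\ot M .
\]
We view its elements as cyclic words with a first and a second module letter, where rotation carries the Koszul sign. Its differential $\del$ sums over the cyclic blocks containing at most one module letter: rotate the block to the front and apply $\mu$ to it. In this notation an \emph{$A_\infty$ inner product} \cite[Section 4.1]{PTW} is a homogeneous linear map $I:Z(A,M)\to R$ with $I\del=0$. It is \emph{exact} if $I=G\del$ for some $G$. Its restriction $I_{0,0}$ to two-letter words induces a pairing on $H(M)$.

A morphism $\varphi$ induces a chain map $Z(\varphi)$, and the pullback of an inner product $J$ is $\varphi^\sharp J=J\circ Z(\varphi)$. We call $\varphi$ a \emph{morphism of triples} $(A,M,I)\to(B,N,J)$ if $\varphi^\sharp J-I$ is exact. Two triples are \emph{equivalent} if there are morphisms in both directions which are mutually inverse on cohomology. A triple is \emph{formal} if it is equivalent to one having only binary operations and $I_{0,0}$. The algebra $A$ is \emph{formal} if a zigzag of quasi-isomorphisms joins it to an algebra having only a binary product. We call $A$ \emph{unital} if $H(A)$ has a unit.

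The Hochschild complex $C(A)$ consists of cyclic words in $A$ with one marked letter, and its differential applies $\mu$ to all cyclic blocks. There is a map
\begin{equation}\label{EQU:lambda}
\lambda:Z(A,A)\to C(A),
\end{equation}
which applies $\mu$ to each block containing the whole arc from the first module letter to the second, and marks the result. The $A_\infty$ relations give $\del\lambda=-\lambda\del$.

\subsection{Defining systems}
Fix $k,\ell\geq0$ with $k+\ell\geq1$, and homogeneous classes $a_i,b_j\in H(A)$ and $m,n\in H(M)$. Use them to label the arrows of a circle:
\[
0\xrightarrow{a_1}1\to\dots\xrightarrow{a_k}k\xrightarrow{m}0'\xrightarrow{b_1}1'\to\dots\xrightarrow{b_\ell}\ell'\xrightarrow{n}0 .
\]
For a path $P$, let $\|P\|$ be the sum of the shifted degrees of its labels. Let $T$ be the degree of the full circle. Let $h(c)$ be the degree of the shortest path from $0$ to the vertex $c$, so that $h(0)=0$.

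A nonempty path is \emph{admissible} if it crosses the arrows $m,n$ at most once in total. Let $\cP$ be the set of admissible paths. When $M=A$ we also use the sets $\cP'$ and $\cP''$ of nonempty subpaths of
\[
a_1\cdots a_k\,m\,b_1\cdots b_\ell\,n\,a_1\cdots a_k
\qquad\text{and}\qquad
b_1\cdots b_\ell\,n\,a_1\cdots a_k\,m\,b_1\cdots b_\ell ,
\]
respectively. Both contain $\cP$. For these two sets all letters are treated as algebra letters, and morphisms are algebra maps. Below, $\cQ$ denotes any of the three sets.

\begin{definition}
A \emph{$\cQ$-system} $x$ assigns to each $P\in\cQ$ an element $x_P$ of shifted degree $\|P\|$, lying in $M$ if $P$ crosses $m$ or $n$ and in $A$ otherwise, such that
\[
\mu(X_P)=0,\qquad\text{where}\quad X_P=\sum_{P=P_1\cdots P_r}x_{P_1}\ot\dots\ot x_{P_r}.
\]
On single arrows, the cocycles $x_P$ must represent the given classes.
\end{definition}

Let $X_\emptyset$ be the empty word. Then
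\[
DX_P=\sum_{P=P_1JP_2}(-1)^{\|P_1\|}X_{P_1}\ot\mu(X_J)\ot X_{P_2},
\]
so the equations are equivalent to $DX_P=0$ for all $P\in\cQ$. A morphism $\varphi$ sends $x$ to the system $y=\varphi_*x$ determined by $Y_P=\varphi(X_P)$.

A $\cP$-system is a cyclic defining system in the sense of \cite[Definition 4.3]{PTW}. It determines the element
\begin{equation}\label{EQU:z}
z(x)=\sum(-1)^{h(c)(T+1)}\,x_{P_1}\ot\dots\ot x_{P_r}\in Z(A,M),
\end{equation}
summed over the partitions of the circle into admissible paths, where $c$ is the initial vertex of $P_1$. Rotating a segment of degree $e$ costs $(-1)^{e(T+1)}$, so each summand is independent of which piece is called $P_1$. The defining equations give $\del z(x)=0$, and $Z(\varphi)z(x)=z(\varphi_*x)$. The number $I(z(x))$ is the staircase inner product of \cite{PTW}, and the \emph{Massey inner product} of type $(k,\ell)$ is
\[
\la a_1,\dots,a_k,m,b_1,\dots,b_\ell,n\ra_I=\{I(z(x))\mid x\text{ is a $\cP$-system}\}\subseteq R .
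\]

The next lemma is a version of \cite[Lemmas 2.5 and 4.6]{PTW} which allows a path to run through an arrow twice.

\begin{lemma}\label{LEM:move}
Let $y$ be a $\cQ$-system and $P_0\in\cQ$. Let $t$ be an element of shifted degree $\|P_0\|-1$ in the same complex as $y_{P_0}$. There is a $\cQ$-system $y'$ with $y'_{P_0}=y_{P_0}+\mu(t)$, and with $y'_P=y_P$ whenever $P$ does not contain $P_0$. If $\cQ=\cP$, then $z(y')-z(y)$ is a boundary.
\end{lemma}

\begin{proof}
By induction on the length of $P$, define
\[
\Theta_P=\sum_{P=P_1P_0P_2}(-1)^{\|P_1\|}Y_{P_1}\ot t\ot Y'_{P_2},\qquad y'_P=y_P+\mu(\Theta_P).
\]
Assume that $DY'=0$ on paths shorter than $P$. In $D\Theta_P$, the blocks avoiding $t$ then contribute zero. Grouping the other blocks by the subpath $J$ that they span gives a telescoping sum,
\[
D\Theta_P=\sum_{P=P_1JP_2}Y_{P_1}\ot(y'_J-y_J)\ot Y'_{P_2}=Y'_P-Y_P .
\]
Hence $DY'_P=0$.

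Now let $\cQ=\cP$. In a partition of the circle, at most one piece contains $P_0$, and it does so once. Let $\zeta$ be the part of the sum \eqref{EQU:z} for $z(y)$ in which $P_1=P_0$, with $y_{P_0}$ replaced by $t$. In $\del\zeta$ the blocks avoiding $t$ cancel. Consider a block spanning $J=J_1P_0J_2$, where $J$ starts at $c$. After it is rotated to the front, its sign is
\[
(-1)^{(h(c)+\|J_1\|)(T+1)+\|J_1\|T}=(-1)^{h(c)(T+1)}(-1)^{\|J_1\|}.
\]
These blocks therefore add up to the summands of \eqref{EQU:z} with $y_J$ replaced by $\mu(\Theta_J)$. Thus $\del\zeta=z(y')-z(y)$.
\end{proof}

\subsection{Naturality of Massey inner product sets}
For a morphism $\varphi:(A,M)\to(B,N)$ and a path $P$ with at least two arrows, consider the following conditions, on $H(A)$ or $H(M)$ as appropriate:
\begin{enumerate}[label=(\alph*)]
\item $\varphi_*$ is surjective in shifted degree $\|P\|$;
\item $\varphi_*$ kills no nonzero element of the ordinary Massey product of the labels of $P$. For two arrows, this refers to their product.
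\end{enumerate}
Condition (b) holds if $\varphi_*$ is injective in shifted degree $\|P\|+1$.

\begin{lemma}\label{LEM:lift}
Assume (a) and (b) for all $P\in\cQ$ with at least two arrows. Let $y$ be a $\cQ$-system in $(B,N)$ for the images of the given classes. Then there is a $\cQ$-system $x$ for the given classes such that $\varphi_*x$ is obtained from $y$ by finitely many applications of Lemma \ref{LEM:move}.
\end{lemma}

\begin{proof}
Order $\cQ$ compatibly with length. Suppose that $x$ is constructed, and $\varphi_*x=y$, on all paths preceding $P$. Applying Lemma \ref{LEM:move} at $P$ does not disturb this. If $P$ is an arrow, choose any representative $x_P$. Then $\varphi(x_P)-y_P$ is exact, and the lemma removes it.

Otherwise let $X^\circ$ and $Y^\circ$ be the parts of $X_P$ and $Y_P$ with at least two letters. These are already defined. We have $DX^\circ=s$, where $s=\mu(X^\circ)$ is a cocycle in the Massey product of the labels of $P$. Also $\varphi(X^\circ)=Y^\circ+e$ for a single letter $e$. Therefore
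\[
\varphi(s)=D(Y^\circ+e)=\mu(e-y_P).
\]
By (b), $s=-\mu(x_0)$ for some $x_0$. Then $y_P-e-\varphi(x_0)$ is closed. By (a), it equals $\varphi(x_1)-\mu(t)$ for some cocycle $x_1$ and some $t$. Set $x_P=x_0+x_1$, so that $\mu(X_P)=0$. Applying Lemma \ref{LEM:move} with this $t$ gives $y'_P=e+\varphi(x_P)=(\varphi_*x)_P$.
\end{proof}

\begin{theorem}\label{THM:invariance}
Let $\varphi:(A,M,I)\to(B,N,J)$ be a morphism of triples over any commutative ring. If (a) and (b) hold for all admissible paths with at least two arrows, then
\[
\la a_1,\dots,m,b_1,\dots,n\ra_I=\la\varphi_*a_1,\dots,\varphi_*m,\varphi_*b_1,\dots,\varphi_*n\ra_J .
\]
In particular, a zigzag of quasi-isomorphisms of triples preserves all Massey inner product sets.
\end{theorem}

\begin{proof}
Exact inner products vanish on cycles, so $I(z(x))=J(z(\varphi_*x))$. This gives ``$\subseteq$''. Given a system $y$ for the right side, Lemmas \ref{LEM:lift} and \ref{LEM:move} provide $x$ with $J(z(\varphi_*x))=J(z(y))$. This gives ``$\supseteq$''.
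\end{proof}

\begin{remark}
For inputs of degree $1$, it suffices that $\varphi_*$ be surjective on $H^1$ and injective on $H^2$. The theorem also contains \cite[Theorem 4.19]{PTW}. There $\varphi_*$ has a section induced by a chain map $f:B\to A$. By the transfer formulas, each staircase product $\mu(X^\circ)$ in $A$ equals $f$ of the corresponding cocycle $\mu(Y^\circ)$ in $B$. So Massey products lie in the image of the section, on which $\varphi_*$ is injective.
\end{remark}

\section{Massey inner products for formal algebras}\label{SEC:formal}

\subsection{Background on twisted complexes}
A \emph{twisted complex} $V$ is a finite ordered set of \emph{cells} with heights $h(i)\in\Z$, together with entries $x_{ij}\in A$ for $i<j$, of shifted degree $h(j)-h(i)$, such that $\mu(X_{ij})=0$ for $i<j$. Here $X_{ij}$ is the sum of the words $x_{ii_1}\ot\dots\ot x_{i_rj}$. It is the empty word for $i=j$, and zero for $i>j$.

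Let $\hom_A(V,W)$ and $\hom_M(V,W)$ consist of the matrices $u=(u_{ij})_{i\in V,\,j\in W}$ with entries in $A$ and $M$, graded by $\|u_{ij}\|=\|u\|+h(j)-h(i)$. For composable matrices, at most one of them over $M$, put
\begin{equation}\label{EQU:tw}
\mu(u^1,\dots,u^r)_{ij}=(-1)^{h(i)}\sum\mu\big(X_{ii_1}\ot u^1_{i_1j_1}\ot X_{j_1i_2}\ot\dots\ot u^r_{i_rj_r}\ot X_{j_rj}\big).
\end{equation}
These operations satisfy the $A_\infty$ relations. Indeed, apply $\mu D=0$ to the sum of words in \eqref{EQU:tw}. The blocks containing no $u$ cancel. A block starting at a cell $c$ after $u^1,\dots,u^s$ has sign $(-1)^{\|u^1\|+\dots+\|u^s\|+h(c)-h(i)}$, which is the sign required. On cohomology we get the associative composition $uv=(-1)^{\|u\|}\mu(u,v)$, written from left to right.

The following is well known over a field \cite[Chapter I]{S}. We need it over any ring.

\begin{lemma}\label{LEM:units}
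If $A$ is unital, then every twisted complex $V$ has an identity $1_V\in H\hom_A(V,V)$. If $V$ has one cell, then $1_V=\pm1$.
\end{lemma}

\begin{proof}
It suffices to find a class $\varepsilon\in H\hom_A(V,V)$ of shifted degree $-1$ which acts bijectively on $H\hom_A(V,W)$ and $H\hom_A(W,V)$ for all $W$. Indeed, choose $1_V$ with $\varepsilon1_V=\varepsilon$. Cancelling $\varepsilon$ on the left gives $1_Vu=u$. Writing $v=v'\varepsilon$ gives $v1_V=v$.

If $V$ has one cell, the unit of $H(A)$ is such a class, as one sees by filtering $W$ by its cells. Otherwise split $V$ into an initial segment $V'$ and its complement $V''$. The entries from $V'$ to $V''$ form a cocycle $\theta\in\hom_A(V',V'')$. By induction $V'$ and $V''$ have identities, and $1_{V'}\theta=\theta1_{V''}$ in cohomology. So a block diagonal matrix representing $(1_{V'},1_{V''})$ can be completed, by a block in $\hom_A(V',V'')$, to a cocycle $\varepsilon$. Composition with $\varepsilon$ preserves the two-step filtrations of $\hom_A(V,W)$ and $\hom_A(W,V)$. It induces the identity on the cohomology of the graded pieces, so it is bijective on cohomology.
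\end{proof}

For a cyclically composable sequence of matrices of total shifted degree $S$, exactly two of them over $M$, define
\begin{equation}\label{EQU:tr}
\tr(u^1,\dots,u^r)=\sum(-1)^{h(i)(S+1)}X_{ii_1}\ot u^1_{i_1j_1}\ot X_{j_1i_2}\ot\dots\ot u^r_{i_ri}\in Z(A,M).
\end{equation}
As in \eqref{EQU:z}, a summand may be cut at any of its cells $c$. The sign becomes $(-1)^{h(c)(S+1)}$, times the Koszul sign for rotating the $u$'s. Cut at the start of a block and write $(-1)^{h(c)(S+1)}=(-1)^{h(c)(S+2)}(-1)^{h(c)}$. Comparison with \eqref{EQU:tw} then gives $\del\tr=\tr\del$.

It follows that $\la\xi,\eta\ra:=I(\tr(\xi,\eta))$ is a pairing of the complexes $\hom_M(V,W)$ and $\hom_M(W,V)$. Applying $I\del=0$ to sequences of three cocycles gives
\[
\la\xi\theta,\eta\ra=\pm\la\xi,\theta\eta\ra,\qquad\la\theta\xi,\eta\ra=\pm\la\xi,\eta\theta\ra
\]
on cohomology, for $\theta$ over $A$. Here and below, the signs $\pm$ depend only on degrees. If $M=A$ is unital, Lemma \ref{LEM:units} now yields
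\begin{equation}\label{EQU:composite}
\la\xi,\eta\ra=\pm\la1_V,\xi\eta\ra=\pm\la1_W,\eta\xi\ra .
\end{equation}

A $\cP$-system $x$ amounts to the following data. The paths avoiding $m$ and $n$ give twisted complexes $V$ and $W$, with cells $0,\dots,k$ and $0',\dots,\ell'$. The paths through $m$ give a cocycle $\xi\in\hom_M(V,W)$ of shifted degree $0$, whose entry $\xi_{k0'}$ represents $m$. The paths through $n$ give a cocycle $\eta\in\hom_M(W,V)$ of shifted degree $T$, whose entry $\eta_{\ell'0}$ represents $n$. By \eqref{EQU:z} and \eqref{EQU:tr},
\begin{equation}\label{EQU:value}
I(z(x))=\la\xi,\eta\ra .
\end{equation}

\subsection{Vanishing for unital algebras}

\begin{theorem}\label{THM:formal}
Let $A$ be a formal unital $A_\infty$ algebra over any commutative ring, and let $I$ be any $A_\infty$ inner product on $M=A$. Then all Massey inner products of $I$ are trivial.
\end{theorem}

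\begin{proof}
Suppose the set in question is nonempty. Then the product of the labels along each admissible path with two arrows vanishes in $H(A)$.

Assume first that $\ell\geq1$, so that every path in $\cP'$ with two arrows is admissible. Consider $H(A)$ with only its binary product. It has a $\cP'$-system, given by the labels on single arrows and by zero on longer paths. The existence of a $\cP'$-system passes forwards along a quasi-isomorphism by $\varphi_*$, and backwards by Lemma \ref{LEM:lift}. Hence $A$ has a $\cP'$-system for the given classes.

Its restriction to $\cP$ is a cyclic defining system $(V,W,\xi,\eta)$. The remaining paths cross $m$ and then $n$. Their entries form a matrix $e\in\hom_A(V,V)$, and their equations say that $\mu(e)+\mu(\xi,\eta)=0$. Thus $\xi\eta=0$ in cohomology. By \eqref{EQU:composite} and \eqref{EQU:value}, this defining system has value $0$.

If $\ell=0$, then $k\geq1$, and the same argument with $\cP''$ gives $\eta\xi=0$.
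\end{proof}

\begin{corollary}\label{COR:sphere}
Over any commutative ring, every $A_\infty$ inner product on the cochains of a sphere $S^d$, $d\geq1$, has only trivial Massey inner products.
\end{corollary}

\begin{proof}
The normalized cochain algebra of $\Delta^d/\del\Delta^d$ has zero differential. So the cochain algebra of $S^d$ is formal.
\end{proof}

\subsection{Computations}
Theorem \ref{THM:formal} fails without a unit, by \cite[Example 4.15]{PTW}. Over a field, one can say exactly what happens for an arbitrary formal algebra and module.

\begin{proposition}
Let $R$ be a field, $H$ a graded algebra and $M$ a graded bimodule, with no other operations. Suppose the products along admissible paths with two arrows vanish, so that
\[
\kappa=a_1\ot\dots\ot a_k\ot m\ot b_1\ot\dots\ot b_\ell\ot n
\]
is a cycle in $Z(H,M)$. If $\kappa$ is a boundary, the Massey inner product is trivial for every $I$. Otherwise it equals $\{1\}$ for some $I$. The first case always occurs if $H$ and $M$ are unital and $\Tor^H_j(M,M)=0$ for $j>0$.
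\end{proposition}

\begin{proof}
The system which is zero on all longer paths has $z(x)=\kappa$. This proves the first claim. The complex $Z(H,M)$ is graded by word length. So if $\kappa$ is not a boundary, there is an inner product $I$ with $I(\kappa)=1$ supported on words of length $k+\ell+2$. The part of any $z(x)$ of this length is $\kappa$, which proves the second claim.

Finally, $Z(H,M)$ is the Hochschild complex of $H$ with coefficients in the bar construction $B(M,H,M)$, formed along either arc of the circle. Choose an arc on which $\kappa$ has an algebra letter. Under the hypothesis on $\Tor$, the augmentation $B(M,H,M)\to M\ot_HM$ induces a quasi-isomorphism of Hochschild complexes. This map kills $\kappa$.
\end{proof}

The next example shows that, in Theorem \ref{THM:formal}, formality cannot be replaced by the triviality of all ordinary Massey products.

\begin{example}
Over a field, let $A$ have a strict unit and further basis elements $a,m,b,n,u,v,w$, of shifted degrees $2,4,8,16,28,22,31$. Apart from multiplication by the unit, the only nonzero operations are
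\[
\mu(a,u)=\mu(b,v)=\mu(m,b,n,a)=w,\qquad\mu(u,a)=\mu(v,b)=\mu(n,a,m,b)=-w .
\]
The $A_\infty$ relations hold because $w$ is not an input. Let $\tau:C(A)\to R$ be the coefficient of the one-letter word $w$. The cyclic sums of the operations vanish, so $\tau\del=0$, and $I=\tau\lambda$ is an inner product. For degree reasons, a defining system for $(a,m,b,n)$ vanishes on all longer paths. Hence $\la a,m,b,n\ra_I=\{1\}$.

Now consider an ordinary Massey product which is defined. If an input is zero, set all entries involving it equal to zero; this gives the value $0$. Otherwise no input is a multiple of the unit, since adjacent products vanish. The value is then a multiple of $w$, so we may assume that the inputs have total shifted degree $30$. In that case every choice of entries is a defining system. Zero entries off the diagonal give the value $0$, unless the inputs are multiples of $(m,b,n,a)$ or of $(n,a,m,b)$. In those two cases the value is cancelled by placing a multiple of $u$ on $mbn$, or of $v$ on $nam$. So all ordinary Massey products are trivial.
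\end{example}

\section{Massey inner products for Poincar\'e duality}\label{SEC:duality}

\subsection{Perfect inner products}
Call $I$ \emph{perfect} if each $H^i(M)$ is finitely generated and projective, and the pairing induced on $H(M)$ is perfect. A ring is \emph{semihereditary} if finitely generated submodules of projective modules are projective. The semihereditary domains are the Pr\"ufer domains, that is, those whose localizations at maximal ideals are valuation rings. They include all fields and Dedekind domains.

\begin{theorem}\label{THM:perfect}
Over a semihereditary ring, all Massey inner products of a perfect inner product are trivial. Over an integral domain which is not semihereditary, some perfect inner product has a nontrivial Massey inner product.
\end{theorem}

We use a standard replacement for filtered complexes.

\begin{lemma}\label{LEM:model}
Let $E$ be a complex with a finite filtration whose graded pieces $E_c$ have projective cohomology. Then there is a filtered complex $U=\bigoplus_cH(E_c)$, with zero differential on its graded pieces, and a filtered chain map $\iota:U\to E$ inducing the identity on the cohomology of the graded pieces.
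\end{lemma}

\begin{proof}
Let $\bar E\subset E$ be the next filtration step. By induction we have a quasi-isomorphism $\iota:\bar U\to\bar E$ as stated. Put $H=H(E/\bar E)$. By projectivity, choose a linear map $\sigma:H\to E$ lifting representative cocycles. Then $d\sigma$ takes values in the cocycles of $\bar E$. By projectivity again, $d\sigma=\iota\psi-d\theta$, where $\psi$ maps $H$ to the cocycles of $\bar U$ and $\theta$ maps $H$ to $\bar E$. Set $U=\bar U\oplus H$, with differential $\psi$ on $H$, and extend $\iota$ by $\sigma+\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:perfect}]
Let $R$ be semihereditary, and let $(V,W,\xi,\eta)$ be a cyclic defining system. We may assume that $I$ has the degree needed to pair $\xi$ with $\eta$, as otherwise the value is $0$. We keep $V$ and $W$, and change $\xi$ and $\eta$.

Put $E=\hom_M(V,W)$ and $E'=\hom_M(W,V)$. Give the entry $(i,j')$ of $E$, and the entry $(j',i)$ of $E'$, the \emph{weight} $k-i+j$. The weights range from $0$ to $\omega=k+\ell\geq1$. The differential of $E$ does not lower weight, and that of $E'$ does not raise it. In both cases the part preserving weight is the differential of $M$, up to sign. The only entry of $\xi$ of weight $0$ represents $m$, and the only entry of $\eta$ of weight $\omega$ represents $n$.

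By \eqref{EQU:tr}, the entry $(i_1,j_1')$ of $E$ pairs with the entry $(j',i)$ of $E'$ only if $i\leq i_1$ and $j_1\leq j$. So weight $c$ in $E$ pairs to zero with all smaller weights in $E'$. In equal weights, the pairing is a direct sum of copies of $\pm I_{0,0}$.

Apply Lemma \ref{LEM:model} to get $U=\bigoplus U_c\to E$ and $U'=\bigoplus U'_c\to E'$. The induced pairing of $U$ with $U'$ is triangular, with perfect diagonal. It therefore identifies $U'$ with the graded dual of $U$. Under this identification, the cocycles of $U'$ are the functionals vanishing on coboundaries. The $U'_\omega$-component of a functional is determined by its restriction to $U_\omega$. Choose cocycles $u\in U^0$ and $u'\in U'$ corresponding to $[\xi]$ and $[\eta]$, where the superscript is the shifted degree. Their components in $U_0$ and $U'_\omega$ are $m$ and $n$.

Let $\Lambda$ be the kernel of the map
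\[
(d,\mathrm{pr}):U^0\to U^1\oplus U_0^0 .
\]
The image is a finitely generated submodule of a projective module, so it is projective. Hence there is a projection $\pi$ of $U^0$ onto $\Lambda$. The differential of $U$ strictly raises weight and $\omega\geq1$, so $\Lambda$ contains both $U^0_\omega$ and the coboundaries. Put
\[
\tilde u=u-\pi u,\qquad\tilde u'=u'\circ\pi .
\]
Then $\tilde u$ is a cocycle with $U_0$-component $m$. The functional $\tilde u'$ agrees with $u'$ on $\Lambda$, so it is a cocycle with $U'_\omega$-component $n$. Finally, $\tilde u'(\tilde u)=u'(\pi u-\pi^2u)=0$. The images of $\tilde u$ and $\tilde u'$, together with $V$ and $W$, form a cyclic defining system of value $0$.

For the second claim, choose a maximal ideal $\mathfrak p$ and $r_1,r_2\in R$, neither of which divides the other in $R_{\mathfrak p}$. Then $r_1,r_2\in\mathfrak p$, and every linear relation between them has its coefficients in $\mathfrak p$.

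Let $A$ be free on $a,b$, both of shifted degree $2$, with all operations zero. Let $L$ be free on $f,g,s_1,s_2,e,t$, of shifted degrees $-1,0,2,2,4,5$, with nonzero operations
\[
\mu(b,f)=r_2s_1-r_1s_2,\quad\mu(a,s_i)=r_it,\quad\mu(a,b,g)=t,\quad\mu(a,b,f)=e .
\]
The only relation to check is $\mu(a,\mu(b,f))=0$, and it holds. Let $M=L\oplus L^*$, with the dual module shifted so that the summands occupy disjoint degrees. Evaluation, in both orders, defines a perfect inner product $I=I_{0,0}$.

Consider the product $\la a,b,m,n\ra_I$ of type $(2,0)$, with $m=r_1g$ and $n=r_2e^*$. For degree reasons,
\[
x_{ab}=0,\qquad x_{bm}=\alpha s_1+\beta s_2,\qquad x_{na}=\alpha's_1^*+\beta's_2^* .
\]
The only nonvacuous equations are those of the paths $abm$ and $nab$:
\[
(\alpha+1)r_1+\beta r_2=0,\qquad(\alpha'\pm1)r_2-\beta'r_1=0 .
\]
They are solvable. Modulo $\mathfrak p$, they force $\alpha$ and $\alpha'$ to be $\pm1$, and $\beta$ and $\beta'$ to be $0$. Since $m,n\in\mathfrak pM$, every value is congruent to $\pm(\alpha\alpha'+\beta\beta')\equiv\pm1$. So the set is nonempty and does not contain $0$.
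\end{proof}

\subsection{Closed manifolds}
Let $X$ be a closed connected oriented manifold of dimension $d$, and let $A=M=C^\bullet(X;R)$. A \emph{Poincar\'e inner product} is any $A_\infty$ inner product which induces the pairing $\pm(\alpha\cup\beta)[X]$ on cohomology. Local constructions are given in \cite{TZ,PT}. A construction over any ring, natural in $(X,[X])$ up to exact terms, is to compose \eqref{EQU:lambda} with Jones's map $C(A)\to C^\bullet(LX;R)$ \cite{J}, restrict to constant loops, and evaluate on a fundamental cycle. The next theorem holds for every choice.

\begin{theorem}\label{THM:manifold}
Let $R$ be a Dedekind domain or a field, and let $I$ be a Poincar\'e inner product on $X$. The following are equivalent:
\begin{enumerate}
\item $H^\bullet(X;R)$ is torsion-free.
\item All Massey inner products of $I$ are trivial.
\item All ordinary Massey products with values in $H^d(X;R)$ are trivial. Here inputs of degree $0$ are allowed.
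\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, the cohomology is finitely generated and projective, and $I$ is perfect by Poincar\'e duality. So (2) follows from Theorem \ref{THM:perfect}.

A cyclic defining system of type $(k,0)$ is the same thing as a defining system for the ordinary Massey product $\la n,a_1,\dots,a_k,m\ra$. In this case $W$ has one cell, and $\eta\xi$ is the class of the ordinary staircase product, up to sign. So \eqref{EQU:composite} gives
\begin{equation}\label{EQU:ordinary}
\la a_1,\dots,a_k,m,n\ra_I=\pm\la n,a_1,\dots,a_k,m\ra[X].
\end{equation}
Evaluation on $[X]$ identifies $H^d(X;R)$ with $R$. Hence (2) implies (3).

Finally, suppose that $0\neq y\in H^i(X;R)$ and $cy=0$ for some $c\neq0$. Use the same letters for representative cocycles, and choose a cochain $x$ with $dx=cy$. Let $F$ be the fraction field of $R$. Then $x/c$ defines a class in
\[
H^{i-1}(X;F/R)\cong\operatorname{Hom}\big(H^{d+1-i}(X;R),F/R\big)
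\]
whose Bockstein is $y$. The isomorphism comes from Poincar\'e duality and the injectivity of $F/R$. If this homomorphism vanished on torsion, it would factor through a projective module and lift to $F$, forcing $y=0$. So there is a torsion class $y'$ with nonzero linking number
\[
\lk(y',y)=c^{-1}(y'\cup x)[X]\in F/R .
\]
This number is independent of the choice of $x$, because $y'$ is torsion.

The triple product $\la y',y,c\cdot1\ra$ is defined, since $H^{d+1}(X;R)=0$. Up to sign, its elements are the classes of $y'\cup x\pm cx'$, where $dx=cy$ and $dx'=\pm y'\cup y$. The cochain $x'$ can be changed by any cocycle of degree $d$. Therefore
\begin{equation}\label{EQU:linking}
\la y,c\cdot1,y'\ra_I=\pm\la y',y,c\cdot1\ra[X]=\pm c\,\lk(y',y)+cR .
\end{equation}
This coset does not contain $0$. Hence (3) implies (1).
\end{proof}

\subsection{Lens spaces}

\begin{corollary}\label{COR:lens}
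Let $p\geq2$, and let $R$ be a Dedekind domain or a field. A Poincar\'e inner product on $L(p,q)$ has a nontrivial Massey inner product over $R$ if and only if $p$ is neither zero nor a unit in $R$. Over $\Z$, the sets $\la y,p\cdot1,y\ra_I$, for generators $y$ of $H^2$, determine the homotopy type of $L(p,q)$.
\end{corollary}

\begin{proof}
If $p$ is zero or a unit in $R$, the cohomology is free. Otherwise $H^2=R/pR$ is a nonzero torsion module. So the first claim follows from Theorem \ref{THM:manifold}.

The linking form of $L(p,q)$ takes the value $\pm q/p$ on a suitable generator. By \eqref{EQU:linking}, the sets in question are the cosets $\pm j^2q+p\Z$ with $j$ prime to $p$. By Whitehead's classification \cite{W}, $L(p,q)$ and $L(p,q')$ are homotopy equivalent exactly when $q'\equiv\pm j^2q\pmod p$ for such a $j$.
\end{proof}

\begin{remark}
For the natural Poincar\'e inner product, Theorem \ref{THM:invariance} shows that all Massey inner products are invariants of the oriented homotopy type. So they cannot distinguish $L(7,1)$ from $L(7,2)$ over any ring.
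\end{remark}

\section{Formality of perfect inner products}\label{SEC:rigid}

In this section $R$ is a field. An inner product is then exact if and only if it vanishes on all cycles. For a perfect inner product on a unital algebra, Theorems \ref{THM:formal} and \ref{THM:perfect} leave open whether some finer invariant could detect more than the algebra and the pairing. Outside characteristic two, none can.

\begin{theorem}\label{THM:rigid}
Let $A$ be a unital $A_\infty$ algebra over a field of characteristic $\neq2$. If $I$ and $J$ are perfect inner products on $A$ inducing the same pairing on $H(A)$, then $(A,A,I)$ and $(A,A,J)$ are equivalent. In particular, $(A,A,I)$ is formal if and only if $A$ is formal.
\end{theorem}

A module endomorphism $\rho$ of $A$ of degree $0$ gives chain maps $\rho_1$ and $\rho_2$ of $Z(A,A)$. They apply $\rho$ to a block around the first and the second module letter, respectively. We have $(\mathrm{id},\rho)^\sharp I=I\rho_1\rho_2$.

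\begin{lemma}\label{LEM:central}
If $A$ is minimal and unital, then $\rho_1$ and $\rho_2$ induce the same map on $H(Z(A,A))$.
\end{lemma}

\begin{proof}
First, $\lambda$ is a quasi-isomorphism. To see this, filter its cone by word length. The leading part of the differential is that of the graded unital algebra $(A,\mu_2)$. For this algebra, $\lambda$ is the map of Hochschild complexes induced by the bar resolution $B(A,A,A)\to A$, so its cone is acyclic.

For $i=1,2$, define $\chi_i:Z(A,A)\to C(A)$ like $\lambda$, but apply $\rho$ in place of $\mu$. Here the $i$th module letter serves as the module input of $\rho$, and the other is treated as an algebra letter. On each block over which $\lambda$ sums, the morphism equation reads
\[
\sum\mu(\dots,\rho(\dots),\dots)=\sum\pm\rho(\dots,\mu(\dots),\dots).
\]
Sort the terms according to whether the inner operation contains both module letters. On the left, those that do belong to $\del\chi_i$, and the others form $\lambda\rho_i$. On the right, those that do form $C(\rho)\lambda$, where $C(\rho)$ applies $\rho$ around the marked letter. The others belong to $\chi_i\del$. The remaining terms of $\del\chi_i$ and $\chi_i\del$ apply $\mu$ outside the block, and they agree. Thus
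\[
\del\chi_i-\chi_i\del=C(\rho)\lambda-\lambda\rho_i .
\]
So $\lambda\rho_1$ and $\lambda\rho_2$ agree on cohomology, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:rigid}]
Over a field, $A$ has a minimal model $H$ with quasi-isomorphisms $\iota:H\to A$ and $\pi:A\to H$. If $A$ is formal, $H$ may be taken to have only a binary product \cite{Kad,LH}. The map $\pi\iota$ is invertible by minimality, so we may arrange that $\pi\iota=\mathrm{id}$. The word length filtration and the K\"unneth theorem show that $Z(\iota)$ is a quasi-isomorphism. Hence $Z(\iota)Z(\pi)$ is the identity on cohomology, and $\pi^\sharp\iota^\sharp I-I$ is exact. Thus $(A,A,I)$ is equivalent to $(H,H,\iota^\sharp I)$, and likewise for $J$. We may therefore assume that $A$ is minimal.

Regard $I$ and $J$ as module morphisms from $A$ to its graded dual. Their common linear part is bijective, so they are invertible. Then $u=I^{-1}J$ is a module endomorphism with linear part the identity, and $J=Iu_1$ on $Z(A,A)$. The endomorphism $\nu=u-\mathrm{id}$ strictly shortens words. So the series
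\[
\rho=\sum_{j\geq0}\binom{1/2}{j}\nu^j,
\]
whose coefficients lie in $\Z[1/2]$, is finite on each word. It defines a module automorphism with $\rho^2=u$. By Lemma \ref{LEM:central}, on cycles we have
\[
(\mathrm{id},\rho)^\sharp I=I\rho_1\rho_2=I\rho_1\rho_1=Iu_1=J .
\]
So $(\mathrm{id},\rho)$ and $(\mathrm{id},\rho^{-1})$ give the required equivalence.

If $A$ is formal, take the minimal model with only a binary product. On it, $J=I_{0,0}$ is itself an inner product, so $(A,A,I)$ is formal. The converse is immediate from the definitions.
\end{proof}

Both assertions of the theorem fail in characteristic two. This is shown by the inner product on $S^2$ computed in \cite{PT}. We check directly that it is not formal in the sense used here.

\begin{example}
Let $A=\mathbb F_2[s]/(s^2)$ with $|s|=2$, and mark module letters by hats. The perfect inner product $I$ of \cite{PT} takes the value $1$ on $(\hat s,\hat1)$, $(\hat1,\hat s)$ and $(s,s,\hat1,\hat1)$, and vanishes on all other basis words. The element
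\[
\gamma=(s,s,\hat1,\hat1)+(s,\hat1,s,\hat1)+(\hat1,s,s,\hat1)
\]
is a cycle, and $I(\gamma)=1$.

Suppose $\varphi:(A,A,I)\to(B,N,J)$ is a quasi-isomorphism to a triple having only binary operations and $J_{0,0}$. Then $N\cong A$ as a bimodule. Since $N$ vanishes in degree $1$, the two-letter part of $Z(\varphi)\gamma$ is $(v,e)+(e,v)$, where
\[
e=\varphi(\hat1),\qquad v=\varphi(s,s,\hat1)+\varphi(s,\hat1,s)+\varphi(\hat1,s,s).
\]
The element $v$ has degree $2$, so it is a multiple of $se=es$. The equation $J\del=0$ gives $J(se,e)=J(e,es)$. Hence $\varphi^\sharp J(\gamma)=0$, which contradicts $I(\gamma)=1$.

So this triple is not formal, although $A$ is. By Theorem \ref{THM:formal}, all its Massey inner products are trivial. Thus the converse of \cite[Corollary 4.14]{PTW} fails for $S^2$.
\end{example}

\end{document}
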